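\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cEnd}{{\mathcal E}nd}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title[Frobenius invariants of derived categories]{Frobenius invariants of
derived categories\\ for projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective variety over a field of characteristic $p>0$. Krah and
Vial asked, for Gorenstein varieties, whether being a splinter is a derived
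invariant, and proved this for normal ones with big anticanonical class. We
prove it for all projective varieties. We also show that Frobenius splitting
is a derived invariant of Gorenstein varieties and of normal Cohen--Macaulay
varieties. In the Gorenstein case, over a perfect field, the Cartier operators
on the canonical and anticanonical rings are derived invariants too. The main
tool is K\"ulshammer's $p$-power map, carried over from symmetric algebras to
the lowest Hochschild homology of $X$ with coefficients in the canonical sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

Two smooth projective varieties with equivalent derived categories have the
same dimension and isomorphic canonical and anticanonical rings (Orlov
\cite{Orlov}). In characteristic $p>0$ much of the geometry of a variety $X$
is governed by two further properties. One calls $X$ \emph{Frobenius split} if
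$\cO_X\to F_*\cO_X$ splits, where $F$ is the absolute Frobenius morphism
(Mehta--Ramanathan \cite{MR}). One calls $X$ a \emph{splinter} if
$\cO_X\to f_*\cO_{X'}$ splits for every finite surjective morphism
$f:X'\to X$. For normal varieties the second property is also known as global
$+$-regularity \cite{seven}. Both definitions use the multiplication of
functions, which a derived equivalence does not see.

Krah and Vial \cite{KV} asked whether being a splinter is nevertheless a
derived invariant of Gorenstein projective varieties. They answered this for
normal Gorenstein varieties with big anticanonical class, and they showed that
global $F$-regularity is a derived invariant of normal Gorenstein varieties.
When the anticanonical class is big, an argument going back to Kawamata
\cite{Kawamata} turns the equivalence into a birational map matching the
canonical classes. In general derived equivalent varieties are not birational.
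For Calabi--Yau varieties, Antieau and Bragg \cite{AB} used topological
Hochschild homology to show that the Artin--Mazur height is a derived
invariant, and height one amounts to Frobenius splitting. To our knowledge the
general case has remained open for both properties. We answer the question of
Krah and Vial in this paper.

The idea comes from the representation theory of symmetric algebras. For such
an algebra $A$, K\"ulshammer \cite{Kuel} studied the map $a\mapsto a^p$ on
$HH_0(A)=A/[A,A]$. The adjoints $\zeta_n$ of its iterates act on the centre,
and their images form a descending chain of ideals. Zimmermann
\cite{Zim1,Zim2} showed that these maps, and their companions $\kappa_n$ on
Hochschild homology, are derived invariants. His method is to describe both
the $p$-power map and the duality in terms of bimodules. For a variety of
dimension $d$ we replace the symmetrizing form by Serre duality, and $HH_0(A)$
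by $H^d(X,\omega_X)$. The latter is the lowest Hochschild homology group of
$X$ with coefficients in $\omega_X$. The $p$-power map survives on this group,
and it turns out to be the Frobenius map.

This settles Frobenius splitting, but a splinter is defined by all finite
covers. Here the $p$-power map is used a second time. It allows us to replace
a Fourier--Mukai kernel by its direct image under relative Frobenius. Modulo
$p$ this removes the components of the kernel which have fibres of positive
dimension, and what remains is a trace of field extensions.

Our main result is that a projective variety derived equivalent to a splinter
is a splinter, with no assumption on its singularities or its canonical class.
The same holds for Frobenius splitting among Cohen--Macaulay varieties which
are Gorenstein in codimension one (Theorem~\ref{main}). For Cohen--Macaulay
varieties of equal dimension a fully faithful functor suffices in one
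direction (Theorem~\ref{faithful}). Finally, the geometric analogues of
K\"ulshammer's ideals are derived invariants (Theorem~\ref{ideals}).

Section~\ref{recall} collects what we need on top cohomology and attaches a
trace map to a Fourier--Mukai kernel. In Section~\ref{power} we show that this
trace map commutes with Frobenius. Section~\ref{covers} proves that it
preserves the classes which vanish on some cover. The consequences for derived
categories are drawn in Section~\ref{invariants}.

\section{Derived equivalences and traces on top cohomology}\label{recall}

Throughout, $k$ is a field of characteristic $p>0$, and a \emph{variety} is an
integral projective $k$-scheme. We write $\Perf(X)\subseteq D^b(X)\subseteq
D(X)$ for the perfect, bounded coherent and quasi-coherent derived categories,
with their usual enhancements. Functors between them are exact and $k$-linear.
Tensor products of complexes are derived. The dualizing complex is
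$\omega_X^\bullet$, and $\int_X:H^0(X,\omega_X^\bullet)\to k$ is its trace. If
$X$ is Cohen--Macaulay of dimension $d$, then $\omega_X^\bullet=\omega_X[d]$.

\subsection{Top cohomology and covers}

Let $X$ be a variety of dimension $d$. A \emph{rank one complex} on $X$ is a
complex $L$ of vector bundles in degrees $\le 0$ which is quasi-isomorphic to
a line bundle on some dense open set. A coherent sheaf of generic rank one
becomes a rank one complex by choosing a resolution. We write $L^m$ for the
$m$-th tensor power, and $\overline L$ for $\cH^0(L)$ modulo torsion. Since
cohomology vanishes above the dimension of the support,
$$H^d(X,L)=H^d(X,\overline L).$$

Cover $X$ by $d+1$ affine open sets $U_0,\dots,U_d$. Put
$U_I=\bigcap_{i\in I}U_i$ and $U=U_0\cap\dots\cap U_d$. Every element of
$H^d(X,L)$ is the \v Cech class $[\ell]$ of a section $\ell$ of $\cH^0(L)$
over $U$. The map $\overline L\to\overline{L^p}$ given by
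$\ell\mapsto\ell^{\otimes p}$ is additive, and so it induces
$$\mu:H^d(X,L)\lra H^d(X,L^p),\qquad [\ell]\mapsto[\ell^{\otimes p}].$$
For a line bundle $L$ this is $F^*$.

A \emph{cover} is a proper surjective morphism. Let $L$ be a coherent sheaf on
a projective scheme $Z$. We call $\eta\in H^d(Z,L)$ \emph{killable} if its
image in $H^d(Z',f^*L)$ is zero for some cover $f:Z'\to Z$. Here $f^*$ is not
derived. We use three elementary facts.
\begin{itemize}
\item[(K1)] Killable classes form a subspace. They are preserved by morphisms
of sheaves and by inverse images along arbitrary morphisms, including $F$.
\item[(K2)] A class is killable if its inverse image under a cover, or under
$F$, is killable.
\item[(K3)] Every cover of a variety is dominated by an alteration, that is,
by a generically finite cover which is a variety.
\end{itemize}
For (K1) take fibre products. For (K2) note that $F$ is a cofiltered limit of
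finite covers, and is itself finite if $k$ is perfect. For (K3) take the
closure of a closed point of the generic fibre and apply Chow's lemma.

We need two theorems on splinters. A variety which is a splinter is
Cohen--Macaulay (Hochster--Huneke \cite{HH}, see also \cite{Bhatt}). Moreover,
a variety $X$ is a splinter if and only if $\cO_X\to Rf_*\cO_{X'}$ splits for
every cover $f:X'\to X$ (Bhatt \cite[Theorem 1.4]{Bhatt}). They lead to the
following well-known criteria.

\begin{Lemma}\label{criteria}
Let $X$ be a Cohen--Macaulay variety of dimension $d$.
\begin{enumerate}
\item $X$ is a splinter if and only if $H^d(X,\omega_X)$ contains no non-zero
killable class.
\item If $\mu$ is injective on $H^d(X,\omega_X)$, then $X$ is Frobenius split.
The converse holds if $X$ is Gorenstein in codimension one.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f:X'\to X$ be an alteration or the Frobenius morphism. Since
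$R\mathcal Hom(\omega_X,\omega_X)=\cO_X$ and $\dim X'=d$, duality gives
$$\Hom(Rf_*\cO_{X'},\cO_X)=\Hom(Rf_*\cO_{X'}\otimes\omega_X,\omega_X)
=H^d(X',f^*\omega_X)^*.$$
Restriction to $\Hom(\cO_X,\cO_X)=H^d(X,\omega_X)^*$ is the transpose of
$f^*$. Hence $\cO_X\to Rf_*\cO_{X'}$ splits if and only if $f^*$ is injective
on $H^d(X,\omega_X)$. Together with (K3) and Bhatt's theorem this proves (1).

The map $\mu$ is $F^*$ followed by the map induced by
$F^*\omega_X\to\overline{\omega_X^p}$. This morphism of sheaves is invertible
on the Gorenstein locus. If the complement of that locus has codimension at
least two, it is therefore bijective on $H^d$. This proves (2).
\end{proof}

\subsection{Correspondences and their trace maps}

Let $E$ be a perfect complex on $X$. A morphism $u:E\to E\otimes L[d]$ has a
trace $\tr(u)\in H^d(X,L)$. Traces commute with derived inverse images and are
natural in $L$. They are additive for morphisms of cofibre sequences in the
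enhanced category \cite{GPS}, and we only use additivity for such morphisms.

Let $a:X\times Y\to X$ and $b:X\times Y\to Y$ be the projections. For
$P\in D(X\times Y)$ put $\Phi_P=Rb_*(P\otimes a^*(-))$. If $\Phi_P$ preserves
perfect complexes, then $P\in D^b(X\times Y)$. Indeed, embed $X$ in
$\mathbb P^N$. By Beilinson's resolution of the diagonal, the direct image of
$P$ on $\mathbb P^N\times Y$ is a finite extension of shifts of the perfect
complexes $\Omega^i(i)\boxtimes\Phi_P(\cO_X(-i))$.

\begin{Def}
Let $X$ and $Y$ be varieties of the same dimension $d$, with rank one
complexes $L_X$ and $L_Y$. A \emph{correspondence} from $(X,L_X)$ to $(Y,L_Y)$
is an object $P\in D(X\times Y)$ such that $\Phi_P$ preserves perfect
complexes, together with a morphism
$$\lambda:P\otimes a^*L_X\lra P\otimes b^*L_Y.$$
Applying $\lambda$ to one factor after the other gives
$\lambda^m:P\otimes a^*L_X^m\to P\otimes b^*L_Y^m$ for $m\ge1$. The
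\emph{trace maps} of the correspondence are
$$\Theta_m:H^d(X,L_X^m)\lra H^d(Y,L_Y^m),\qquad
\Theta_m(\eta)=\tr\big(Rb_*(\lambda^m\circ(\id_P\otimes a^*\eta))\big).$$
\end{Def}

The trace here is taken on the perfect complex $Rb_*P=\Phi_P(\cO_X)$.

\subsection{Some facts on fully faithful functors}

An equivalence $D^b(X)\simeq D^b(Y)$ restricts to perfect complexes, because
these are the homologically finite objects \cite[Proposition 1.11]{OrlovLG}.
The enhancement of $\Perf(X)$ is unique (Lunts--Orlov \cite{LO}). Enhanced
functors $D(X)\to D(Y)$ preserving sums, and their natural transformations,
are given by objects and morphisms of $D(X\times Y)$ (To\"en
\cite[Theorem 8.9]{Toen}). So if there is a fully faithful functor, or an
equivalence, $\Perf(X)\to\Perf(Y)$, then there is one of the form $\Phi_P$.

\begin{Lemma}\label{serre}
Let $\Phi=\Phi_P:\Perf(X)\to\Perf(Y)$ be fully faithful.
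\begin{enumerate}
\item If $X$ and $Y$ are Cohen--Macaulay of dimension $d$, then there is a
correspondence $(P,\lambda)$ from $(X,\omega_X)$ to $(Y,\omega_Y)$ with
$\int_Y\circ\,\Theta_1=\int_X$. If $\Phi$ is an equivalence, then $\lambda$ is
invertible.
\item If $\Phi$ is an equivalence and $Y$ is Cohen--Macaulay of dimension $d$,
then so is $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For perfect $E$ and $E'$, duality and full faithfulness give isomorphisms of
bimodules
\begin{align*}
\RHom(E',E\otimes\omega_X^\bullet)&\simeq\RHom(E,E')^*
\simeq\RHom(\Phi E,\Phi E')^*\\
&\simeq\RHom(\Phi E',\Phi E\otimes\omega_Y^\bullet).
\end{align*}
By adjunction the composite has the form $u\mapsto\lambda\circ\Phi(u)$ for a
natural transformation
$\lambda:\Phi(-\otimes\omega_X^\bullet)\to\Phi(-)\otimes\omega_Y^\bullet$.
This is a morphism
$P\otimes a^*\omega_X^\bullet\to P\otimes b^*\omega_Y^\bullet$, and it is
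invertible if $\Phi$ is an equivalence. For $E'=E$, the linear form attached
to $u$ takes the value $\int\tr(u)$ on $\id_E$. Taking $E=\cO_X$ and shifting
by $-d$ gives (1), after changing the sign of $\lambda$ if necessary.

For (2), let $x$ be a closed point of $X$. Since $\Phi$ does not annihilate a
Koszul complex supported at $x$, there is a closed point $z$ in the support of
$P$ with $a(z)=x$. Put $y=b(z)$. By local duality, the highest non-zero
cohomology of $\omega_X^\bullet\otimes k(x)$ lies in degree
$-\operatorname{depth}\cO_{X,x}$, and likewise for $y$. The complex
$P\otimes k(z)$ is non-zero and bounded above. Comparing the highest degrees
in the source and target of $\lambda\otimes k(z)$ gives
$\operatorname{depth}\cO_{X,x}=\operatorname{depth}\cO_{Y,y}=d$. This holds
for all closed points $x$, and some of these are Cohen--Macaulay points. Hence
$\dim X=d$ and $X$ is Cohen--Macaulay.
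\end{proof}

\section{The $p$-power map on the lowest Hochschild homology}\label{power}

\subsection{The construction}

Our algebras have homology in negative degrees, so K\"ulshammer's formula
cannot be applied to them directly. We use its homotopical form, regarding dg
algebras as ring spectra. For a ring spectrum $A$ and a bimodule $M$, let
$T(A,M)$ be topological Hochschild homology with coefficients in $M$, and let
$M^m$ be the $m$-th tensor power over $A$. We write $[x]$ for the image of
$x\in\pi_*M$ in $\pi_*T(A,M)$.

The result we quote is the following. The spectrum $T(A,M^p)$ is the
realization of a simplicial spectrum with terms
$(M\wedge A^{\wedge r})^{\wedge p}$, on which the cyclic group $C_p$ acts by
rotation. There is a map to the Tate construction
$$\varphi:T(A,M)\lra T(A,M^p)^{tC_p}$$
which is natural in the pair $(A,M)$ and is given on $0$-simplices by the Tate
diagonal $M\to(M^{\wedge p})^{tC_p}$ of Nikolaus and Scholze
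\cite[Section III.1]{NS}. See Krause--McCandless--Nikolaus
\cite[Theorem D and Section 6]{KMN} for this form, and
Lindenstrauss--McCarthy \cite{LM} and Lawson \cite{Lawson} for earlier
constructions.

Suppose that $T(A,M^p)$ has no homotopy below degree $-d$. Then it maps
equivariantly to its lowest homotopy group, placed in degree $-d$. Composing
with $\varphi$ gives
$$\mu_{A,M}:\pi_{-d}T(A,M)\lra\widehat H^0\big(C_p,\pi_{-d}T(A,M^p)\big).$$
This map is natural for morphisms between pairs satisfying the hypothesis. For
the sphere spectrum the Tate diagonal is the canonical map
$\mathbb S\to\mathbb S^{hC_p}\to\mathbb S^{tC_p}$. So in the case $d=0$,
naturality for a map $x:\mathbb S\to M$ gives
\begin{equation}\label{kuel}
\mu_{A,M}[x]=[x^{\otimes p}]\qquad\mbox{for all }x\in\pi_0M.
\end{equation}
For an ordinary $k$-algebra $A$ and $M=A$ this is the $p$-power map on
$A/[A,A]$.

\subsection{Comparison with Frobenius}

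Let $X$ be a variety of dimension $d$ with a rank one complex $L$. Choose a
bounded complex $G$ of vector bundles which generates $\Perf(X)$ and has
$\cO_X$ as a direct summand, and let $e$ be the corresponding idempotent. For
$K\in D(X)$ put $M(K)=\RHom(G,G\otimes K)$, and put $A=M(\cO_X)$ and $M=M(L)$.
Under the equivalence $D(X)\simeq D(A)$ the bimodule $M(K)$ represents the
functor $-\otimes K$. Therefore $M(K)\otimes_AM(K')\simeq M(K\otimes K')$, and
in particular $M^m\simeq M(L^m)$.

\begin{Lemma}\label{lowest}
For $m\ge1$ the spectrum $T(A,M^m)$ has no homotopy below degree $-d$. There
is an isomorphism
$$\pi_{-d}T(A,M^m)\simeq H^d(X,L^m)$$
which sends $[u]$ to $\tr(u)$ for every $u:G\to G\otimes L^m[d]$. The group
$C_p$ acts trivially on $\pi_{-d}T(A,M^p)$, and under these isomorphisms
$\mu_{A,M}=\mu$.
\end{Lemma}

\begin{proof}
For non-empty $I\subseteq\{0,\dots,d\}$ put
$$A_I=\Gamma(U_I,\cEnd\,G),\qquad M_I=\Gamma(U_I,\cEnd\,G\otimes L).$$
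These are the bimodules $M(K)$ for the direct images $K$ of $\cO_{U_I}$ and of
$L|_{U_I}$. Hence $A_I\otimes_AA_I\simeq A_I$, and so $T(A,N)\simeq T(A_I,N)$
for every $A_I$-bimodule $N$. Moreover $M^m$ is the limit of the finite
\v Cech diagram formed by the $M_I^m$. As $T(A,-)$ is exact, the natural map
\begin{equation}\label{descent}
T(A,M^m)\lra\lim_I T(A_I,M_I^m)
\end{equation}
is an equivalence. It comes from a diagram of pairs. So it is equivariant for
$m=p$, and it is compatible with $\varphi$.

We have $eA_Ie=\cO(U_I)$, and Morita invariance gives
$$T(A_I,M_I^m)\simeq T\big(\cO(U_I),\Gamma(U_I,L^m)\big).$$
This spectrum is connective. Its $\pi_0$ is $\Gamma(U_I,\cH^0(L^m))$, where a
section $\ell$ corresponds to $[e\otimes\ell]$. The supertrace
$M_I^m\to\Gamma(U_I,L^m)$ is a chain map which vanishes on graded commutators.
It therefore factors through $T(A_I,M_I^m)$, naturally in $I$. It sends
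$e\otimes\ell$ to $\ell$, so the factorization is bijective on $\pi_0$.
Passing to the limit we obtain a map $T(A,M^m)\to R\Gamma(X,L^m)$ which
extends the trace.

The limit in (\ref{descent}) has a finite filtration with layers
$$\bigoplus_{|I|=j+1}T(A_I,M_I^m)[-j],\qquad 0\le j\le d.$$
Thus there is no homotopy below degree $-d$, and $\pi_{-d}$ is the cokernel of
the last \v Cech differential on the groups $\pi_0$. This cokernel is
$H^d(X,L^m)$, which proves the first two assertions.

For $J=\{0,\dots,d\}$ the last layer gives a map
$T(A_J,M_J^m)[-d]\to T(A,M^m)$. On $\pi_{-d}$ it is the surjection
$\ell\mapsto[\ell]$ onto \v Cech classes. It is equivariant for $m=p$, and it
commutes with $\varphi$ because the Tate construction is exact. The group
$C_p$ acts on the class of
$(e\otimes\ell_1)\otimes\dots\otimes(e\otimes\ell_p)$ by rotating the factors.
This action is trivial modulo torsion, and hence trivial on $H^d(X,L^p)$.
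Since $p$ annihilates that group, $\widehat H^0(C_p,H^d(X,L^p))=H^d(X,L^p)$.
Now (\ref{kuel}), applied to $x=e\otimes\ell$, gives
$\mu_{A,M}[\ell]=[\ell^{\otimes p}]$.
\end{proof}

\begin{Theorem}\label{frobenius}
The trace maps of any correspondence from $(X,L_X)$ to $(Y,L_Y)$ satisfy
$$\Theta_{pm}\circ\mu=\mu\circ\Theta_m\qquad\mbox{for all }m\ge1.$$
\end{Theorem}

\begin{proof}
Replacing $L_X,L_Y,\lambda$ by their $m$-th powers, we may assume $m=1$. Write
$\Phi=\Phi_P$, and form $(A,M)$ from $G$ and $L_X$ as above. Let $G'$ be a
generator of $\Perf(Y)$ containing $\cO_Y$ as a summand. Represent $\Phi G$
and $G'$ by bounded complexes of vector bundles, and form the pair $(B,N)$
from $\Phi G\oplus G'$ and $L_Y$.

The functor $\Phi$ gives an algebra map $A\times k\to B$, where $k$ acts on
$G'$. The rule $u\mapsto\lambda\circ\Phi(u)$ gives a compatible bimodule map
$M\to N$. So we have morphisms of pairs
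$$(A,M)\longleftarrow(A\times k,M)\lra(B,N).$$
The first induces equivalences $T(A\times k,M^j)\simeq T(A,M^j)$ for $j\ge1$.
By Lemma~\ref{lowest} we obtain maps $H^d(X,L_X^j)\to H^d(Y,L_Y^j)$. Those for
$j=1$ and $j=p$ commute with $\mu$, by naturality of $\mu_{A,M}$.

It remains to identify these maps. A class $\eta\in H^d(X,L_X^j)$ is
represented by $e\otimes\eta\in\pi_{-d}M^j$. Its image in $\pi_{-d}N^j$ is
$\lambda^j\circ\Phi(\eta)$ on the summand $\Phi(\cO_X)$ and zero on the
complement. The trace of this morphism is $\Theta_j(\eta)$.
\end{proof}

\section{Killable classes and relative Frobenius}\label{covers}

\subsection{Traces over a regular base}

Let $Y$ be a regular variety of dimension $d$, let $L$ be a line bundle on
$Y$, and let $q:Z\to Y$ be a projective morphism. For $Q\in D^b(Z)$ the
complex $Rq_*Q$ is perfect. So for $\xi\in H^d(Z,q^*L)$ we may define
$$\tau(Q,\xi)=\tr\big(Rq_*(\id_Q\otimes\xi)\big)\in H^d(Y,L).$$
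By additivity this depends only on the class of $Q$ in the Grothendieck group
$G_0(Z)$. Its values lie in a $k$-vector space, so it depends only on that
class modulo $p$. For a projective morphism $\phi:W\to Z$ and $Q\in D^b(W)$,
the projection formula gives
\begin{equation}\label{projection}
\tau(Q,\phi^*\xi)=\tau(R\phi_*Q,\xi).
\end{equation}

We begin with the generically finite case. We write a trace as a sum over
embeddings, as in the construction of transfers by Suslin and Voevodsky
\cite{SV}.

\begin{Lemma}\label{finite}
Let $q:W\to Y$ be an alteration. If $\xi\in H^d(W,q^*L)$ is killable, then so
is $\tau(\cO_W,\xi)$.
\end{Lemma}

\begin{proof}
The map $\tau(\cO_W,-)$ is induced by the morphism
$$t:Rq_*\cO_W\lra R\cEnd(Rq_*\cO_W)\stackrel{\tr}{\lra}\cO_Y,$$
which at the generic point is the trace of $k(W)$ over $k(Y)$. Choose an
alteration $h:Y'\to Y$ such that $k(Y')$ contains a normal closure of this
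extension. After taking the closure of a graph, we may assume that each
$k(Y)$-embedding $\sigma:k(W)\to k(Y')$ comes from a $Y$-morphism
$s_\sigma:Y'\to W$. Let $c$ be the inseparable degree of $k(W)$ over $k(Y)$.
Then
$$\delta=h^*\circ t-c\sum_\sigma s_\sigma^*:\ Rq_*\cO_W\lra Rh_*\cO_{Y'}$$
vanishes over a dense open subset of $Y$.

We claim that $\delta\otimes L$ is zero on $H^d$. By duality, every linear
form on $H^d(Y',h^*L)$ is induced by a morphism $\rho:Rh_*h^*L\to\omega_Y$.
The composite $\rho\circ(\delta\otimes L)$ lies in
$$\Hom(Rq_*q^*L,\omega_Y)=\Hom(q^*L,\omega_W^\bullet[-d])
=H^0(W,\cH^{-d}(\omega_W^\bullet)\otimes q^*L^{-1}).$$
The last equality holds because $\dim W=d$. These identifications are
compatible with restriction to open subsets of $Y$. The sheaf
$\cH^{-d}(\omega_W^\bullet)$ is torsion free and our section vanishes
generically, so it is zero. This proves the claim.

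Hence $h^*\tau(\cO_W,\xi)=c\sum_\sigma s_\sigma^*\xi$, and the lemma follows
from (K1) and (K2).
\end{proof}

For the other components we use the classical fact that direct image under
Frobenius multiplies a cycle of positive dimension by a power of $p$.

\begin{Prop}\label{devissage}
Let $\xi\in H^d(Z,q^*L)$ be killable, and let $Q\in D^b(Z)$ have support of
dimension at most $r$. Then
$$\tau(Q,F^{n*}\xi)\in H^d(Y,L^{p^n})$$
is killable for all $n\ge0$ with $n>r-d$.
\end{Prop}

\begin{proof}
We use induction on $r$, for all $Z$, $L$ and $\xi$ simultaneously. The class
of $Q$ is a combination of classes of subvarieties of dimension at most $r$.
By (\ref{projection}) and (K1) we may assume that $Z$ is a variety of
dimension $r$ and that $Q=\cO_Z$.

If $r<d$, then $\xi=0$. If $r=d$ and $q$ is surjective, we apply
Lemma~\ref{finite} to $F^{n*}\xi$. In the remaining cases $n\ge1$, and
$S=q(Z)$ has dimension less than $r$.

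Let $Z'=Z\times_{Y,F}Y$, with projections $\pi:Z'\to Z$ and $q':Z'\to Y$, and
let $\phi:Z\to Z'$ be the relative Frobenius morphism. Then $q'\phi=q$ and
$\pi\phi=F$, and $\phi$ is a finite homeomorphism. The class $\xi'=\pi^*\xi$
belongs to $H^d(Z',q'^*L^p)$, and it is killable by (K1). We have
$F^{n*}\xi=\phi^*F^{(n-1)*}\xi'$. So by (\ref{projection}),
$$\tau(\cO_Z,F^{n*}\xi)=\tau(\phi_*\cO_Z,F^{(n-1)*}\xi').$$

The function field of $Z'_{\rm red}$ is the subfield $k(Z)^p\,k(S)$ of $k(Z)$.
It is a proper subfield, for otherwise $\Omega_{k(Z)/k(S)}=0$ and $k(Z)$ would
be algebraic over $k(S)$. The extension is purely inseparable, so the degree
of $Z\to Z'_{\rm red}$ is divisible by $p$. Therefore $[\phi_*\cO_Z]$ is
congruent modulo $pG_0(Z')$ to a class supported in dimension at most $r-1$.
The induction hypothesis applies to this class, with $L^p$, $\xi'$ and $n-1$.
\end{proof}

\subsection{Arbitrary correspondences}

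Proposition~\ref{devissage} controls the trace of a high $p$-power of a class.
Theorem~\ref{frobenius} leads back from there to the class itself.

\begin{Theorem}\label{killable}
Let $L_X$ and $L_Y$ be coherent sheaves of generic rank one, and let
$(P,\lambda)$ be a correspondence from $(X,L_X)$ to $(Y,L_Y)$. If
$\eta\in H^d(X,L_X)$ is killable, then so is $\Theta_1(\eta)$.
\end{Theorem}

\begin{proof}
We first reduce to the case where $Y$ is regular and $L_Y$ is a line bundle.
By blowing up and by de Jong's theorem \cite[Theorem 4.1]{deJong}, there is an
alteration $g:Y'\to Y$ such that $Y'$ is regular and $L'=\overline{g^*L_Y}$ is
invertible. Let $P'$ be the derived inverse image of $P$ on $X\times Y'$. Then
$\Phi_{P'}=Lg^*\circ\Phi_P$ preserves perfect complexes. Composing $\lambda$
with $Lg^*L_Y\to L'$ makes $P'$ a correspondence from $(X,L_X)$ to $(Y',L')$.
Its trace map sends $\eta$ to the image of $\Theta_1(\eta)$ in $H^d(Y',L')$.
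For every alteration $h$ of $Y'$ the surjection $h^*g^*L_Y\to h^*L'$ has
torsion kernel, and so is bijective on $H^d$. By (K3) it is enough to treat
$P'$.

Now every object of $D^b(X\times Y)$ gives a functor preserving perfect
complexes. Put $\mathcal N=a^*L_X\otimes b^*L_Y^{-1}$, and regard $\lambda$ as
a morphism $P\otimes\mathcal N\to P$. Tensoring with $\mathcal N$ is right
$t$-exact. Hence $\lambda$ restricts compatibly to the truncations
$\tau_{\le i}P$ and passes to their successive cofibres. By additivity of the
trace we may assume that $P$ is a coherent sheaf.

Let $P_0\subseteq P$ be the largest subsheaf whose support does not dominate
$X$. It is preserved by $\lambda$. It is a sheaf on $X_0\times Y$ for a closed
subscheme $X_0\subset X$ of dimension less than $d$. The restriction of $\eta$
to $X_0$ is zero, so $\id_{P_0}\otimes a^*\eta=0$. Replacing $P$ by $P/P_0$,
we may assume that $P$ is torsion free over $X$.

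Local sections of $\mathcal N$ act on $P$ through $\lambda$. These operators
commute over the open set where $L_X$ is invertible, and hence everywhere.
They generate a coherent commutative subalgebra of $\cEnd\,P$. Let $Z$ be its
relative spectrum, which is finite over $X\times Y$, and denote the maps from
$Z$ to $X$ and $Y$ again by $a$ and $b$. Then $P$ is a coherent sheaf on $Z$,
and $\lambda$ is multiplication by a morphism $s:a^*L_X\to b^*L_Y$ of sheaves
on $Z$.

The class $\xi=s(a^*\eta)\in H^d(Z,b^*L_Y)$ is killable by (K1). Write
$\eta=[\ell]$. For the covering of $Z$ by the sets $a^{-1}(U_i)$, the class
$F^{n*}\xi$ is represented by
$s(\ell)^{\otimes p^n}=s^{\otimes p^n}(\ell^{\otimes p^n})$. Together with
Theorem~\ref{frobenius} this gives
$$\tau(P,F^{n*}\xi)=\Theta_{p^n}(\mu^n\eta)=F^{n*}\Theta_1(\eta).$$
For large $n$ the left hand side is killable by Proposition~\ref{devissage}.
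By (K2), $\Theta_1(\eta)$ is killable.
\end{proof}

\section{Splinters, Frobenius splitting and the K\"ulshammer ideals}
\label{invariants}

\subsection{The two splitting properties}

\begin{Theorem}\label{faithful}
Let $X$ and $Y$ be Cohen--Macaulay varieties of the same dimension, and
suppose that there is a fully faithful functor $\Perf(X)\to\Perf(Y)$.
\begin{enumerate}
\item If $Y$ is a splinter, then $X$ is a splinter.
\item If $Y$ is Frobenius split and Gorenstein in codimension one, then $X$ is
Frobenius split.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take the correspondence of Lemma~\ref{serre}(1), and choose
$\eta\in H^d(X,\omega_X)$ with $\int_X\eta\ne0$. Then $\Theta_1(\eta)\neq0$.
The space $H^d(X,\omega_X)$ is one-dimensional over the field $H^0(X,\cO_X)$.
The killable classes and the kernel of $\mu$ are subspaces over this field. So
each of them is either zero or contains $\eta$.

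If $X$ is not a splinter, then $\eta$ is killable by Lemma~\ref{criteria}.
Then $\Theta_1(\eta)$ is killable by Theorem~\ref{killable}, and $Y$ is not a
splinter.

If $X$ is not Frobenius split, then $\mu(\eta)=0$ by Lemma~\ref{criteria}.
Theorem~\ref{frobenius} gives $\mu(\Theta_1\eta)=\Theta_p(\mu\eta)=0$. If $Y$
is Gorenstein in codimension one, it follows that $Y$ is not Frobenius split.
\end{proof}

We can now answer the question of Krah and Vial.

\begin{Theorem}\label{main}
Let $X$ and $Y$ be projective varieties over a field of characteristic $p>0$
with $D^b(X)\simeq D^b(Y)$, or with $\Perf(X)\simeq\Perf(Y)$.
\begin{enumerate}
\item $X$ is a splinter if and only if $Y$ is a splinter.
\item Suppose that $X$ and $Y$ are Cohen--Macaulay and Gorenstein in
codimension one. Then $X$ is Frobenius split if and only if $Y$ is Frobenius
split.
\end{enumerate}
\end{Theorem}

\begin{proof}
In both cases there is an equivalence $\Phi_P:\Perf(X)\to\Perf(Y)$. If $Y$ is
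a splinter, then it is Cohen--Macaulay, and in (2) this is assumed. By
Lemma~\ref{serre}(2), $X$ is then Cohen--Macaulay of the same dimension. Apply
Theorem~\ref{faithful}, and then exchange $X$ and $Y$.
\end{proof}

\begin{Rem}
The hypothesis in Theorem~\ref{main}(2) holds for Gorenstein varieties, in
particular for smooth ones, and for normal Cohen--Macaulay varieties. We do
not know whether it can be removed.

The equality of dimensions in Theorem~\ref{faithful}(2) cannot be removed. Let
$k$ be algebraically closed, and let $X$ be a supersingular cubic curve in the
plane $x_0=0$ of $\mathbb P^3$. Then $X$ is not Frobenius split. The blow-up
$Y$ of $\mathbb P^3$ along $X$ admits a fully faithful functor
$\Perf(X)\to\Perf(Y)$, by Orlov's blow-up formula \cite{Orlov}. The standard
splitting of $\mathbb P^3$ is given by the section $(x_0x_1x_2x_3)^{p-1}$ of
$\omega^{1-p}$. It vanishes to order $p-1$ along $X$, and so extends to a
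splitting of $Y$.
\end{Rem}

\subsection{Ideals of the canonical ring}

Let $k$ be perfect and let $X$ be Gorenstein of dimension $d$. Put
$$R(X)=\bigoplus_{m\in\mathbb Z}H^0(X,\omega_X^m).$$
The form $(z,\eta)=\int_Xz\eta$ is a perfect pairing between $R(X)_m$ and
$H^d(X,\omega_X^{1-m})$. Following K\"ulshammer, define
$\zeta_n:R(X)_{1+p^n(m-1)}\to R(X)_m$ by
$$(\zeta_n(z),\eta)^{p^n}=(z,\mu^n\eta)\qquad\mbox{for all }
\eta\in H^d(X,\omega_X^{1-m}).$$
These are the iterated Cartier operators. The image of $\zeta_n$ is the
orthogonal space of $\ker\mu^n$, and so these images form a descending chain
of graded ideals of $R(X)$. Their intersection $S(X)$ consists of Schwede's
spaces $S^0(X,\omega_X^m)$ \cite{Schwede}. In positive degrees it is the
Frobenius stable canonical ring of Hacon and Patakfalvi \cite{HP}.

The orthogonal space of the killable classes is a graded ideal
$B(X)\subseteq S(X)$. For normal $X$ it consists of the spaces denoted by
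$T^0$ in \cite{BST} and by $B^0$ in \cite{seven}. By Lemma~\ref{criteria}, $X$
is Frobenius split if and only if $1\in S(X)$, and is a splinter if and only
if $1\in B(X)$. So the next statement refines Theorem~\ref{main} in the
Gorenstein case.

\begin{Theorem}\label{ideals}
Let $X$ and $Y$ be Gorenstein varieties over a perfect field of characteristic
$p>0$ with $D^b(X)\simeq D^b(Y)$. Then there is an isomorphism of graded
algebras $\theta:R(X)\to R(Y)$ such that
$$\theta\circ\zeta_n=\zeta_n\circ\theta\ \mbox{ for all }n,\qquad
\theta(S(X))=S(Y),\qquad\theta(B(X))=B(Y).$$
\end{Theorem}

\begin{proof}
Take an equivalence $\Phi_P$ and the isomorphism $\lambda$ of
Lemma~\ref{serre}. Now $\lambda^m$ and $\Theta_m$ are defined for all
$m\in\mathbb Z$, and Theorems~\ref{frobenius} and~\ref{killable} apply to each
correspondence $(P,\lambda^m)$.

We construct $\theta$ as Orlov does in the smooth case \cite{Orlov}.
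Composition with $\Phi_P$ identifies both $D(X\times X)$ and $D(Y\times Y)$
with $D(X\times Y)$. Hence multiplication on $P$ gives bijections
$$R(X)_j\lra\Hom(P,P\otimes a^*\omega_X^j),\qquad
R(Y)_j\lra\Hom(P,P\otimes b^*\omega_Y^j).$$
For $z\in R(X)_j$ define $\theta(z)$ by
$\theta(z)\cdot\id_P=\lambda^j\circ(z\cdot\id_P)$. Multiplication by a section
commutes with all morphisms. Therefore $\theta$ is an isomorphism of graded
algebras, and
$$\Theta_{j+m}(z\eta)=\theta(z)\,\Theta_m(\eta).$$
Since $\int_Y\circ\,\Theta_1=\int_X$, we get
$(\theta(z),\Theta_m(\eta))=(z,\eta)$ whenever $j+m=1$. In particular every
$\Theta_m$ is bijective. Omitting the indices of $\Theta$, we deduce from
Theorem~\ref{frobenius} that
$$(\theta\zeta_nz,\Theta\eta)^{p^n}=(z,\mu^n\eta)
=(\theta z,\mu^n\Theta\eta)=(\zeta_n\theta z,\Theta\eta)^{p^n}.$$
This proves the first formula, and the second follows from it.

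By Theorem~\ref{killable}, $\Theta_m$ maps the killable classes in
$H^d(X,\omega_X^m)$ injectively to those in $H^d(Y,\omega_Y^m)$. The inverse
equivalence gives an injection in the other direction. So the two spaces have
the same finite dimension, and $\Theta_m$ maps one onto the other. Taking
orthogonal spaces gives $\theta(B(X))=B(Y)$.
\end{proof}

\end{document}
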